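\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tp}{\intercal}

\begin{document}

\title{A Short Proof of the Rate of Convergence of the Quadratic Form Estimator in the Kronecker Covariance Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Linton and Tang obtained rates of convergence, in three relative norms, for the quadratic form estimator of a Kronecker product covariance matrix and for its inverse. We derive all six statements from one short argument. The estimation error is written in multiplicative form, and a single family of zero-one matrices controls both its variance and its effect on every norm. The proof needs only fourth moments and sharpens the rate by logarithmic factors. It also gives the limiting distributions of the Lagrange multiplier (LM) and Wald tests without a summability condition on the precision matrix.
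\end{abstract}

\textit{Some key words:} Covariance matrix; Kronecker product; Multiplicative error; Partial trace; Wald test

\section{Introduction}

Portfolio weights, generalised least squares and tests on a mean vector all call for an estimate of a covariance matrix or its inverse. When the dimension $n$ is comparable to the sample size $T$, or larger, the sample covariance matrix is unfit for these tasks and some structure has to be imposed. For data indexed by several classifications at once, a natural choice is
\begin{equation}\label{model}
\Sigma=\sigma^2\,\Sigma_1\otimes\cdots\otimes\Sigma_v ,
\end{equation}
with one small matrix for each classification. We are concerned with the case in which these sub-matrices have bounded size and their number $v$ grows.

\citet{HLT} estimated this model through the matrix logarithm, under conditions that keep $n$ below $T$. \citet{LT}, henceforth LT, lifted that restriction with a closed-form estimator $\tilde\Sigma$ built from partial traces, which they called the quadratic form estimator. Their main result (LT, Theorem 4.1) says that if $\|\Sigma\|_F^2=O(n^{\beta_1})$ and $\log^3n/T\to0$ then, under the further conditions recalled in Section \ref{sec:rate},
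\begin{equation}\label{LTrate}
\frac{\|\tilde\Sigma^{s}-\Sigma^{s}\|}{\|\Sigma^{s}\|}
=O_p\left(\sqrt{\frac{\log^3n}{n^{2-\beta_1}T}}\right)+O_p\left(\frac{\log^2n}{T}\right),\qquad s=1,-1,
\end{equation}
in each of the Frobenius, entrywise $\ell_1$ and spectral norms.

Related results treat other regimes or other estimators. For two sub-matrices, partial traces were used by \citet{APT} and \citet{LP}; see also the introductory example of \citet{PR}. \citet{MH} studied the efficiency of $\tilde\Sigma$, and its relative Frobenius consistency for mean-zero normal arrays whose sub-matrices grow in size. \citet{FORW} and \citet{HC} bounded the error of the normal maximum likelihood estimator, measuring it relative to the true matrix as we shall do. We know of no proof of (\ref{LTrate}) under LT's assumptions other than their own.

That proof works with additive errors. It rests on a ten-part theorem about the estimated sub-matrices (LT, Theorem A.1), whose ingredients include an entry-by-entry study of an $n^2\times n^2$ kurtosis matrix, Bernstein's inequality, a maximal inequality and a perturbation lemma for inverses. The sub-matrices are then recombined one norm at a time. One of the six cases is written out and the others are left as analogous.

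In this article we bound the multiplicative error $\Sigma^{-1}\tilde\Sigma$ instead. It is exactly a product of $2v-1$ factors $(I+G)^{\pm1}$, and so is $\Sigma\tilde\Sigma^{-1}$. Each $G$ is a combination of a few partial permutation matrices $J$, and its coefficients are linear in the sampling errors $\tr(J^\tp(M_T-\Sigma))$ of the sample covariance matrix $M_T$. A partial permutation uses each index at most once. This bounds the variance of the coefficients (Lemma \ref{lem:moment}), and it means that multiplication by $J$ increases none of the three norms (Lemma \ref{lem:product}). One use of Markov's inequality then settles all six cases. The estimated sub-matrices, their normalisation and their inverses need no separate analysis, and no concentration inequality is involved.

Two ideas are kept from LT: a variance bound for partial traces, and changing one factor at a time. Lemma \ref{lem:product} is a matrix form of a familiar estimate for products of rounding errors \citep[Lemma 3.1]{Higham}. Both lemmas are proved here from scratch.

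Sections \ref{sec:model} and \ref{sec:est} describe the model and the estimator. Section \ref{sec:rate} states a finite sample bound and the resulting rate, which contains (\ref{LTrate}). Section \ref{sec:tests} applies the bound to LT's tests, and Section \ref{sec:concl} comments on its limits. Proofs are collected in the Appendix; only Section \ref{app:main} is needed for (\ref{LTrate}).

\subsection{Notation}

For real matrices put $\langle A,B\rangle:=\tr(A^\tp B)$. We write $\|A\|_F$ for the Frobenius norm, $\|A\|_1:=\sum_{i,j}|A_{i,j}|$ for the entrywise $\ell_1$ norm, and $\|A\|_{\ell_2}$ for the spectral norm. The Euclidean norm of a vector is $\|\cdot\|_2$, and $e_i$ is the $i$th coordinate vector. Limits are taken as $n,T\to\infty$ jointly. The numbering of LT's results is that of the arXiv version.

A \textit{partial permutation matrix} is a square zero-one matrix $J$ with at most one 1 in each row and each column. Clearly $\|J\|_{\ell_2}\leq1$. Call a norm on $n\times n$ matrices \textit{admissible} if
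\[
\|AJ\|\leq\|A\|\qquad\text{for every $A$ and every partial permutation matrix $J$.}
\]
The spectral norm is admissible. So are $\|\cdot\|_F$ and $\|\cdot\|_1$, because $AJ$ arises from $A$ by replacing some columns with zeros and reordering the columns.

\section{The Model and Identification}\label{sec:model}

The observations $y_1,\ldots,y_T\in\mathbb{R}^n$ have common mean $\mu$ and common covariance matrix (\ref{model}). Here $v\geq2$ and $n=n_1\cdots n_v$ with every $n_h\geq2$, so that $v\leq\log_2n$. The scalar $\sigma^2>0$ is fixed, and $\Sigma_h$ is an $n_h\times n_h$ covariance matrix with $\tr\Sigma_h=n_h$. In particular $\tr\Sigma=n\sigma^2$.

For an $n_h\times n_h$ matrix $B$ let
\[
B^{[h]}:=I_{n_1\cdots n_{h-1}}\otimes B\otimes I_{n_{h+1}\cdots n_v},\qquad h=1,\ldots,v.
\]
We treat the scale as a zeroth factor by setting $n_0:=1$, $\Sigma_0:=1$ and $B^{[0]}:=BI_n$ for scalar $B$. The matrices
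\[
J_{h,i,j}:=(e_ie_j^\tp)^{[h]},\qquad 0\leq h\leq v,\quad 1\leq i,j\leq n_h,
\]
are partial permutation matrices. They define the normalised partial traces $P_h(A)$ of an $n\times n$ matrix $A$, which are the $n_h\times n_h$ matrices with entries
\begin{equation}\label{Ph}
[P_h(A)]_{i,j}:=\frac{n_h}{n}\langle J_{h,i,j},A\rangle .
\end{equation}
Note that $P_0(A)=\tr(A)/n$, and that $P_h(A)$ is symmetric if $A$ is. Since the trace of a Kronecker product is the product of the traces,
\begin{equation}\label{ident}
P_h(\Sigma)=\sigma^2\Sigma_h,\qquad h=0,\ldots,v,
\end{equation}
and this identifies all the parameters.

\section{Estimation}\label{sec:est}

Let $\bar y:=T^{-1}\sum_ty_t$ and $M_T:=T^{-1}\sum_t(y_t-\bar y)(y_t-\bar y)^\tp$. The sample analogue of (\ref{ident}) suggests $\hat\sigma^2:=P_0(M_T)$ and $\tilde\Sigma_h:=P_h(M_T)/\hat\sigma^2$. Whenever $\hat\sigma^2>0$, the quadratic form estimator is
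\begin{equation}\label{est}
\tilde\Sigma:=\hat\sigma^2\,\tilde\Sigma_1\otimes\cdots\otimes\tilde\Sigma_v
=P_0(M_T)^{1-v}\,P_1(M_T)\otimes\cdots\otimes P_v(M_T).
\end{equation}
If $\mu$ is known, we may use $M_T^0:=T^{-1}\sum_t(y_t-\mu)(y_t-\mu)^\tp$ in place of $M_T$. We denote the result by $\tilde\Sigma_\mu$.

This is LT's estimator. They conjugate $M_T$ by the commutation matrix $K$ that moves factors $h,\ldots,v$ to the front, and form the matrix of block traces $\hat d^{(h)}_{i,j}=\langle e_ie_j^\tp\otimes I_{n/n_h},KM_TK^\tp\rangle$. As $K^\tp(e_ie_j^\tp\otimes I_{n/n_h})K=J_{h,i,j}$, we have $\hat d^{(h)}=(n/n_h)P_h(M_T)$, whose trace is $n\hat\sigma^2$. Their sub-matrix $n_h\hat d^{(h)}/\tr\hat d^{(h)}$ is therefore $\tilde\Sigma_h$.

\section{The Rate of Convergence}\label{sec:rate}

Write $x_t:=y_t-\mu$. Below, $C$, $N$ and $\kappa$ are positive constants that do not depend on $n$ or $T$.

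\begin{assumption}\label{as:data}
The vectors $y_t$ are independent over $t$ and have finite fourth moments. For all $t,i,j,k,l$,
\[
\cov(x_{t,i}x_{t,j},\,x_{t,k}x_{t,l})\leq C\,(\Sigma_{i,k}\Sigma_{j,l}+\Sigma_{i,l}\Sigma_{j,k}).
\]
\end{assumption}

The bracket on the right is the value of the covariance for a normal vector \citep{Isserlis}. Assumption \ref{as:data} is thus parts (i) and (iii) of LT's Assumption 4.1. Their part (ii), which bounds moments of every order, will not be needed.

\begin{assumption}\label{as:factors}
$n_h\leq N$ and $\lambda_{\min}(\Sigma_h)\geq\kappa$ for $h=1,\ldots,v$.
\end{assumption}

This is LT's Assumption 4.2. They describe the $n_h$ as fixed, and use this as a uniform bound (see their Lemma 4.1(ii)). The normalisation $\tr\Sigma_h=n_h$ forces $\kappa\leq1$, so both inequalities also hold for $h=0$.

\begin{assumption}\label{as:weak}
$\|\Sigma\|_F^2=O(n^{\beta_1})$ for some $\beta_1\leq2$.
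\end{assumption}

LT's Assumption 4.3 asks that $\|\Sigma\|_F^2/n^{\beta_1}$ have a finite limit, which implies this. We use it only to turn a finite sample bound into a rate. That bound involves
\[
r_0:=\sqrt{\frac{2C}{T}}\,\frac{\|\Sigma\|_F}{\tr\Sigma},\qquad r:=r_0+\frac1T .
\]

\begin{thm}\label{thm:main}
Let Assumptions \ref{as:data} and \ref{as:factors} hold, and let $0<\epsilon<1$. With probability at least $1-4N^4vr/(\kappa\epsilon)$, the estimator $\tilde\Sigma$ is defined and invertible, and for both $s=1$ and $s=-1$:
\begin{enumerate}[(i)]
\item $\|\tilde\Sigma^s-\Sigma^s\|\leq\epsilon\|\Sigma^s\|$ for every admissible norm;
\item $|u^\tp(\tilde\Sigma^s-\Sigma^s)u|\leq\epsilon\,u^\tp\Sigma^su$ for every $u\in\mathbb{R}^n$.
\end{enumerate}
The same is true of $\tilde\Sigma_\mu$, with $r_0$ in place of $r$.
\end{thm}

\begin{corollary}\label{cor:rate}
Let Assumptions \ref{as:data}--\ref{as:weak} hold, and let
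\[
a_{n,T}:=\sqrt{\frac{\log^2n}{n^{2-\beta_1}T}}+\frac{\log n}{T}\to0 ,
\]
as is the case when $\log^3n/T\to0$. Then for $s=1,-1$ and for each of $\|\cdot\|_F$, $\|\cdot\|_1$ and $\|\cdot\|_{\ell_2}$,
\[
\frac{\|\tilde\Sigma^s-\Sigma^s\|}{\|\Sigma^s\|}=O_p(a_{n,T}).
\]
For $\tilde\Sigma_\mu$ the term $\log n/T$ can be omitted.
\end{corollary}

The corollary contains parts (i)--(vi) of LT's Theorem 4.1. Its two terms are smaller than those of (\ref{LTrate}) by factors of $\sqrt{\log n}$ and $\log n$, respectively. Part (ii) of Theorem \ref{thm:main} plays no role in the corollary. It is a by-product of the multiplicative form, and we use it next.

\section{Test Statistics}\label{sec:tests}

To test $H_0:\mu=\mu_0$, LT proposed
\[
LM_{n,T}:=T(\bar y-\mu_0)^\tp\tilde\Sigma_{\mu_0}^{-1}(\bar y-\mu_0),\qquad
W_{n,T}:=T(\bar y-\mu_0)^\tp\tilde\Sigma^{-1}(\bar y-\mu_0).
\]
Let $\mu=\mu_0+\theta/\sqrt T$, so that the null hypothesis is $\theta=0$. The following is condition (b) of their Theorems 5.1 and 5.2.

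\begin{assumption}\label{as:indep}
Let $L$ be the Cholesky factor of $\Sigma=LL^\tp$, and put $\xi_t:=L^{-1}x_t$ and $b:=L^{-1}\theta$. Each $\xi_t$ has independent entries. For some $\eta>0$, $\max_{t,i}\E|\xi_{t,i}|^{4+2\eta}=O(1)$ and $\sum_{i}|b_i|^{2+\eta}=O(n)$.
\end{assumption}

\begin{thm}\label{thm:tests}
Let Assumptions \ref{as:data}--\ref{as:weak} and \ref{as:indep} hold, and let $n^{\beta_1-1}\log^2n/T\to0$.
\begin{enumerate}[(i)]
\item Under $H_0$, $(LM_{n,T}-n)/\sqrt{2n}\xrightarrow{d}N(0,1)$.
\item If also $\sqrt n\log n/T\to0$, then
\[
\frac{W_{n,T}-n-\theta^\tp\Sigma^{-1}\theta}{\sqrt{2n+4\theta^\tp\Sigma^{-1}\theta}}\xrightarrow{d}N(0,1).
\]
\end{enumerate}
\end{thm}

LT assume in addition that $\|\Sigma^{-1}\|_1=O(n^{\beta_2})$. Their two rate conditions are
\[
n^{2\beta_2+\beta_1-3}\log^5n/T\to0,\qquad n^{\beta_2-1/2}\log^3n/T\to0 .
\]
Since $\|\Sigma^{-1}\|_1\geq\tr\Sigma^{-1}\geq n^2/\tr\Sigma=n/\sigma^2$, necessarily $\beta_2\geq1$, and their conditions imply ours in the same order. Theorem \ref{thm:tests} therefore contains their Theorems 5.1 and 5.2, with no reference to $\beta_2$.

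\section{Concluding Remarks}\label{sec:concl}

The convergence of the quadratic form estimator and of its inverse, in every admissible norm, comes down to the expectation of one scalar random variable. Independence over time enters the proof of Theorem \ref{thm:main} only through Lemma \ref{lem:moment}, so a version of that lemma for dependent data would extend the theorem at once. We have not tried to optimise the factor $N^4$, and the bound is not designed for large sub-matrices. Nor have we revisited LT's results on linear restrictions of $\mu$.

\appendix
\section{Appendix}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:rate}}\label{app:main}

Two lemmas are needed, one probabilistic and one deterministic.

\subsubsection{Lemma \ref{lem:moment}}

\begin{lemma}\label{lem:moment}
Under Assumption \ref{as:data}, every $n\times n$ partial permutation matrix $J$ satisfies
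\[
\E|\langle J,M_T^0-\Sigma\rangle|\leq r_0\tr\Sigma,\qquad \E|\langle J,M_T-\Sigma\rangle|\leq r\tr\Sigma .
\]
\end{lemma}

\begin{proof}
Sum the inequality in Assumption \ref{as:data} over all $(i,j)$ and $(k,l)$ with $J_{i,j}=J_{k,l}=1$, and use $pq\leq(p^2+q^2)/2$:
\[
\var(x_t^\tp Jx_t)\leq\frac C2\sum_{(i,j),(k,l)}\left(\Sigma_{i,k}^2+\Sigma_{j,l}^2+\Sigma_{i,l}^2+\Sigma_{j,k}^2\right)\leq2C\|\Sigma\|_F^2 .
\]
The last step holds because a nonzero position of $J$ is determined by either of its coordinates, so each of the four sums meets any entry of $\Sigma$ at most once. By independence, $\langle J,M_T^0\rangle=T^{-1}\sum_tx_t^\tp Jx_t$ has variance at most $2C\|\Sigma\|_F^2/T$. Its mean is $\langle J,\Sigma\rangle$, which gives the first bound. For the second, $M_T=M_T^0-\bar x\bar x^\tp$ with $\bar x:=\bar y-\mu$, and $\E|\bar x^\tp J\bar x|\leq\E\|\bar x\|_2^2=\tr\Sigma/T$.
\end{proof}

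\subsubsection{Lemma \ref{lem:product}}

\begin{lemma}\label{lem:product}
For $k=1,\ldots,m$ let $G_k:=V_k^{[h_k]}$, where $0\leq h_k\leq v$ and $V_k$ is $n_{h_k}\times n_{h_k}$. Suppose that $\delta:=\sum_k\|V_k\|_1<1$. Then each $I+G_k$ is invertible, and for every admissible norm, every $n\times n$ matrix $A$ and every choice of signs,
\[
\left\|A(I+G_1)^{\pm1}\cdots(I+G_m)^{\pm1}-A\right\|\leq\frac{\delta}{1-\delta}\|A\| .
\]
\end{lemma}

\begin{proof}
Since $G_k=\sum_{i,j}[V_k]_{i,j}J_{h_k,i,j}$, admissibility gives $\|BG_k\|\leq\|V_k\|_1\|B\|$ for every $B$. In particular $B(I+G_k)=0$ forces $B=0$, so $I+G_k$ is invertible.

Put $A_0:=A$, $A_k:=A_{k-1}(I+G_k)^{\pm1}$ and $D:=\max_k\|A_k-A\|$. The increment $A_k-A_{k-1}$ equals $A_{k-1}G_k$ if the sign is plus, and $-A_kG_k$ if it is minus. Either way its norm is at most $\|V_k\|_1(\|A\|+D)$. Adding the increments gives $D\leq\delta(\|A\|+D)$, which is the claim.
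\end{proof}

\subsubsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
For $h=0,\ldots,v$ define
\[
U_h:=\sigma^{-2}\Sigma_h^{-1}P_h(M_T-\Sigma),\qquad\text{and let}\quad\delta:=(v-1)\|U_0\|_1+\sum_{h=1}^v\|U_h\|_1 .
\]
By (\ref{Ph}) and Lemma \ref{lem:moment}, each entry of $\sigma^{-2}P_h(M_T-\Sigma)$ has expected absolute value at most $Nr$. Each entry of $\Sigma_h^{-1}$ is at most $1/\kappa$ in absolute value. Hence $\E\|U_h\|_1\leq N^4r/\kappa$ and $\E\delta\leq2N^4vr/\kappa$. By Markov's inequality, the event $\{\delta\leq\epsilon/2\}$ has probability at least $1-4N^4vr/(\kappa\epsilon)$. We work on this event, where $\delta/(1-\delta)\leq\epsilon$.

By (\ref{ident}), $P_h(M_T)=\sigma^2\Sigma_h(I+U_h)$. In particular $\hat\sigma^2=\sigma^2(1+U_0)>0$. Substituting into (\ref{est}), we obtain
\[
\tilde\Sigma=\Sigma R_1,\qquad R_1:=\big(I+U_0^{[0]}\big)^{-(v-1)}\big(I+U_1^{[1]}\big)\cdots\big(I+U_v^{[v]}\big).
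\]
This is a product of $2v-1$ factors of the kind in Lemma \ref{lem:product}, so it is invertible. As $\tilde\Sigma$ is symmetric, $\tilde\Sigma^{-1}=\Sigma^{-1}R_{-1}$ with $R_{-1}:=(R_1^\tp)^{-1}$. The matrix $R_{-1}$ is the same product with each $U_h$ transposed and each exponent negated, which leaves $\delta$ unchanged. Lemma \ref{lem:product} therefore gives
\begin{equation}\label{key}
\|AR_s-A\|\leq\epsilon\|A\|\qquad\text{for $s=\pm1$, every $A$ and every admissible norm.}
\end{equation}
Taking $A=\Sigma^s$ proves part (i).

For part (ii), take $A=I$ and the spectral norm in (\ref{key}). The symmetric matrix $\Sigma^{-s/2}\tilde\Sigma^s\Sigma^{-s/2}-I$ is similar to $R_s-I$, so its eigenvalues lie in $[-\epsilon,\epsilon]$. Evaluate its quadratic form at $\Sigma^{s/2}u$.

For $\tilde\Sigma_\mu$, replace $M_T$ by $M_T^0$ and use the first bound of Lemma \ref{lem:moment}.
\end{proof}

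\subsubsection{Proof of Corollary \ref{cor:rate}}

\begin{proof}
From $v\leq\log_2n$, $\tr\Sigma=n\sigma^2$ and Assumption \ref{as:weak} we get $vr=O(a_{n,T})$. Fix $\gamma>0$ and apply Theorem \ref{thm:main}(i) with $\epsilon=\gamma a_{n,T}$, which is eventually below one. The exceptional probability is at most a constant times $1/\gamma$, and $\gamma$ is arbitrary. For $\tilde\Sigma_\mu$, use $vr_0$ and the first term of $a_{n,T}$ in the same way.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tests}}

\begin{proof}
Let $z:=T^{-1/2}\sum_t\xi_t$ and
\[
Q:=T(\bar y-\mu_0)^\tp\Sigma^{-1}(\bar y-\mu_0)=\sum_{i=1}^n(z_i+b_i)^2 .
\]
Assumption \ref{as:indep} gives $\sum_i(|b_i|+b_i^2)=O(n)$, so $\E Q=n+\|b\|_2^2=O(n)$. Note that $\|b\|_2^2=\theta^\tp\Sigma^{-1}\theta$.

The rate conditions imply $\sqrt n\,vr_0\to0$ in case (i) and $\sqrt n\,vr\to0$ in case (ii). Apply Theorem \ref{thm:main}(ii) with $s=-1$ and $\epsilon=\gamma/\sqrt n$, for arbitrary fixed $\gamma>0$. With probability tending to one, the statistic in question differs from $Q$ by at most $\gamma Q/\sqrt n$. The difference is thus $o_p(\sqrt n)$, and it suffices to prove the limit for $Q$.

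As in LT, this follows from Lyapounov's theorem. The $z_i$ are independent, with mean zero and variance one. Cumulants of independent summands add, so $\E z_i^3=O(T^{-1/2})$ and $\E z_i^4=3+O(T^{-1})$, uniformly in $i$. Hence $Q-\E Q$ is the sum of the independent mean-zero variables $Y_i:=z_i^2-1+2b_iz_i$, and
\[
\var Q=\sum_{i=1}^n\left(\E z_i^4-1+4b_i\E z_i^3+4b_i^2\right)=2n+4\|b\|_2^2+o(n).
\]
For independent mean-zero $X_t$ and $p\geq2$, the Marcinkiewicz--Zygmund inequality gives $\E|T^{-1/2}\sum_tX_t|^p\leq c_p\max_t\E|X_t|^p$, where $c_p$ depends only on $p$ \citep[Section 10.3]{CT}. So $\max_i\E|z_i|^{4+2\eta}=O(1)$, and
\[
\sum_{i=1}^n\E|Y_i|^{2+\eta}=O\left(\sum_{i=1}^n\big(1+|b_i|^{2+\eta}\big)\right)=O(n)=o\big((\var Q)^{1+\eta/2}\big).
\]
This is Lyapounov's condition, under which $(Q-\E Q)/\sqrt{\var Q}\xrightarrow{d}N(0,1)$ \citep[Theorem 27.3]{Bill}.
\end{proof}

\end{document}
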